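\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\D}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Pp}{\mathbb P}
\newcommand{\kbar}{\bar k}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\iHom}{\mathop{\underline{\mathrm{Hom}}}\nolimits}
\newcommand{\lrep}[1]{\mathop{#1\textrm{-}\mathrm{rep}}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{theoremi}{Theorem}[section]
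\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{\bf Schubert varieties and semiorthogonal decompositions\\ for twisted flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ananyevskiy and Samokhin that the derived category of a family of twisted flag varieties decomposes into derived categories of separable algebras over the base. The exceptional objects are obtained by orthogonalizing the structure sheaves of Schubert varieties. They are exceptional because the torus weights of their self-extensions are both non-positive and non-negative. The argument runs directly over the ground field, in any characteristic. It does not use the Samokhin--van der Kallen decomposition for split groups, which it reproves as a special case.
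\end{abstract}

\tableofcontents

\section{Introduction}

A semiorthogonal decomposition of the bounded derived category $\D^b(X)$ may be regarded as a categorical counterpart of a cell decomposition of the variety $X$. For a flag variety $G/P$ of a split semisimple group one therefore expects a decomposition with one copy of $\D^b(k)$ for each Bruhat cell, that is, a full exceptional collection. Such collections were found by Beilinson for projective spaces \cite{Bei79} and by Kapranov for quadrics and flag varieties of type $A$ \cite{Kap88}. After many further special cases, for which see \cite{Fon24}, Samokhin and van der Kallen constructed them on every $G/P$ \cite{SvdK24}.

For twisted forms and for families, the copies of $\D^b(k)$ have to be replaced by categories of modules over separable algebras. This is already visible in Panin's work on $K$-theory \cite{Pan94}. For derived categories, flag bundles were treated by Orlov \cite{Orl93}, quadric fibrations by Kuznetsov \cite{Kuz08} and Severi--Brauer schemes by Bernardara \cite{Ber09}. The general result is due to Ananyevskiy and Samokhin \cite[Theorem~1.1]{AS26}, and the purpose of this paper is to give it a simpler proof.

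\begin{theoremi}[{Theorem~\ref{thm:twisted}}]\label{thm:main}
Consider a quasi-split semisimple group $G$ over a field $k$, a parabolic subgroup $P\leqslant G$, a smooth $k$-variety $S$ and a right $G$-torsor $\mc E\to S$. There are coherent sheaves of separable algebras $\mc A_1,\dots,\mc A_n$ on $S$ and an $S$-linear semiorthogonal decomposition
\[
\D^b(\mc E/P)=\langle \D_1,\dots,\D_n\rangle,\qquad \D_i\cong \D^b(S,\mc A_i).
\]
Writing $W$ and $W_P$ for the Weyl groups of $G$ and $P$, one can moreover arrange the following.
\begin{enumerate}
\item For $G$ split and simply connected, $\D_i\cong\D^b(S)$ and $n=[W:W_P]$.
\item For $G$ simply connected, $\D_i\cong \D^b(S_{k_i})$, where the $k_i/k$ are finite separable field extensions with $\sum_i[k_i:k]=[W:W_P]$.
\item For $G$ split, the $\mc A_i$ are sheaves of Azumaya algebras and $n=[W:W_P]$.
\end{enumerate}
\end{theoremi}

\noindent The case $S=\Spec k$ gives the categorical form of Panin's theorem \cite[Corollary~1.2]{AS26}.

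\begin{corollaryi}[{Corollary~\ref{cor:field}}]
The derived category of a twisted flag variety over $k$ has a semiorthogonal decomposition into derived categories of separable $k$-algebras.
\end{corollaryi}

\noindent The same argument proves the universal version of the theorem \cite[Theorem~1.3]{AS26}.

\begin{theoremi}[{Theorem~\ref{thm:rep}}]\label{thm:rep_intr}
For $G$ and $P$ as above, $\D^b(\rep P)$ has a full $G$-relative separable-exceptional collection. The components of the resulting semiorthogonal decomposition are equivalent to categories $\D^b(\lrep{A} G)$, where each $A$ is a matrix algebra over a finite separable field extension of $k$, endowed with a $G$-action.
\end{theoremi}

The proof in \cite{AS26}, which is the only earlier one we know of, takes the split simply connected case from \cite{SvdK24}. That case rests on the highest weight structures on the category of representations of a Borel subgroup, on Mathieu's filtration theorem, and on a categorification of the Steinberg basis. To reach quasi-split groups, \cite{AS26} then studies how the collection depends on the chosen order, adapts it to the Galois action, and proves generation by means of representation rings and Thomason's classification of dense subcategories.

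None of these ingredients is needed here. We start from the structure sheaves $\Oo_{X_w}$ of the Schubert varieties and use two elementary properties.
\begin{itemize}
\item \emph{Translations} (Proposition~\ref{prop:translate}). Modulo the structure sheaves of Schubert varieties of larger dimension, $\Oo_{X_w}$ is isomorphic to each of its $G$-translates.
\item \emph{Weights} (Proposition~\ref{prop:weights}). A regular dominant cocharacter acts on $\Ext^*(\Oo_{X_v},\Oo_{X_w})$ with non-positive weights, and the dimensions of the weight zero parts form a unitriangular matrix.
\end{itemize}
Now apply the Gram--Schmidt process to these sheaves in the order of decreasing dimension. By the second property, the $\Ext$-algebra of each new object has non-positive weights, with only scalars in weight zero. By the first, the object is invariant under the longest element of the Weyl group, which reverses the weights. So the $\Ext$-algebra consists of scalars, and the process continues. For a quasi-split group one treats a whole Galois orbit of Schubert varieties at each step. Beyond the structure theory of semisimple groups and the formalism of derived categories, the only input is the classical theorem that Bott--Samelson resolutions are rational (Theorem~\ref{thm:BS}), which also underlies the theory used in \cite{SvdK24}.

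Several ideas come from earlier work. That the sheaves $\Oo_{X_w}$ generate but are not semiorthogonal is pointed out in the introduction of \cite{SvdK24}, and our approach was suggested by the triangular relation, proved there in $K$-theory, between the Schubert basis and the modules used in that paper. The one-parameter families behind Proposition~\ref{prop:translate} go back to Demazure \cite{Dem74}. Weight estimates like Proposition~\ref{prop:weights} are familiar from \cite{Tel00,HL15}, and a closely related one for cells in fibers of Bott--Samelson maps appears in \cite[\S~2.3]{Ebe26}. The orthogonalization is by mutations \cite{Bon89}, and playing a degree bound against a symmetry is the device that characterizes Kazhdan--Lusztig bases \cite{KL79}. The remaining steps, namely equivariant structures, removal of the central character and twisting by a torsor, are variants of known arguments and are credited where they occur.

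Section~\ref{sec:relative} reduces the theorems to a statement about geometric fibers. Section~\ref{sec:schubert} contains the main argument, and Section~\ref{sec:decomp} completes the proofs. Our conventions are as follows.
\begin{itemize}\itemsep0pt
\item Algebraic groups, including parabolic subgroups, are smooth and affine. Varieties are reduced, separated and of finite type.
\item Pullbacks, direct images, tensor products and restrictions to fibers are derived.
\item For a subcategory $\mc S$, we write $\mc S^\perp$ for the objects receiving no nonzero morphism from $\mc S$.
\end{itemize}

\begin{tabular}{l|l}
$k$, $k^{\sep}$, $\kbar$ & a field, with a separable and an algebraic closure\\
$\bar X$, $\bar M$ & the base change of a variety or of a complex to $\kbar$\\
$M|_z$ & the derived fiber of a complex $M$ at a point $z$\\
$\rep H$, $\lrep{A} H$ & finite dimensional representations of $H$, and left $A$-modules among them\\
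$\D^b_H(Y,\mc A)$ & the bounded derived category of $H$-equivariant coherent left $\mc A$-modules on $Y$\\
$\iHom$ & the derived sheaf Hom over the structure sheaf
\end{tabular}

\section{Relative SODs from geometric fibers}\label{sec:relative}

\subsection{Recollection on equivariant sheaves}\label{sec:recollection}

In this section we fix the standard formalism. Here $H$ is an algebraic group over $k$, and all varieties are smooth.

A \emph{sheaf of separable algebras} on a variety $Y$ is a coherent sheaf of algebras which is \'etale locally a product of matrix algebras over $\Oo_Y$. If it is \'etale locally a single matrix algebra, it is a \emph{sheaf of Azumaya algebras}. We use the categories $\D^b_H(Y,\mc A)$ for $H$-equivariant sheaves of separable algebras $\mc A$. A trivial group or algebra is omitted from the notation, and so are pullbacks of algebras. These categories come with pullbacks, proper direct images, $\otimes_{\mc A}$ and $\iHom$, which satisfy the usual adjunctions, base change and the projection formula, and which commute with forgetting the $H$-action. See \cite[Appendix~A]{MR16} for the group action and \cite[Appendix~D]{Kuz06} for the algebras. By separability, $M\otimes_{\mc A}N$ is locally a direct summand of $M\otimes N$, so it is bounded.

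By Nakayama's lemma, an object vanishes if its fibers at all $\kbar$-points do. In particular, whether a given morphism is invertible can be tested on these fibers, ignoring $H$ and $\mc A$.

If $K/k$ is a finite separable extension, viewed as an algebra with trivial action, then $\D^b_H(Y,K)=\D^b_{H_K}(Y_K)$. For a projective $H$-variety $\pi\colon Y\to\Spec k$ we put
\[
\RHom(M,N):=\pi_*\iHom(M,N)\in\D^b(\rep H).
\]
The cohomology of this complex consists of the \emph{non-equivariant} groups $\Ext^*_Y(M,N)$ with their natural $H$-action, and composition is $H$-equivariant. Module structures on $M$ and $N$ are not used in forming $\RHom(M,N)$, which inherits them.

\subsection{A fiberwise criterion}

In this section $f\colon\mc W\to S$ is a smooth proper $H$-equivariant morphism of smooth varieties, $\mc A_1,\dots,\mc A_n$ are equivariant sheaves of separable algebras on $S$, and $Y_i\in\D^b_H(\mc W,\mc A_i)$. We consider the functors
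\[
\Phi_i\colon\D^b_H(S,\mc A_i^\op)\to\D^b_H(\mc W),\qquad M\mapsto f^*M\otimes_{\mc A_i}Y_i.
\]

\begin{definition}[{\cite[\S~2.2]{AS26}}]\label{def:collection}
The sequence $(Y_n,\dots,Y_1)$ is a \emph{relative separable-exceptional collection} if the action morphisms $\mc A_i\to f_*\iHom(Y_i,Y_i)$ are invertible and $f_*\iHom(Y_j,Y_i)=0$ for $j<i$. It is \emph{full} if the images of the $\Phi_i$ generate $\D^b_H(\mc W)$ under shifts and cones.
\end{definition}

The next criterion is standard; compare \cite[Theorem~3.1]{Sam07} and \cite[\S\S~2.2--2.3]{AS26}.

\begin{proposition}\label{prop:criterion}
Suppose that for every $s\in S(\kbar)$ the restrictions $Y_{i,s}$ to the fiber $\mc W_s$ satisfy the following.
\begin{enumerate}
\item The action morphisms $\mc A_i|_s\to\RHom(Y_{i,s},Y_{i,s})$ are invertible.
\item $\RHom(Y_{j,s},Y_{i,s})=0$ for $j<i$.
\item If $N\in\D^b(\mc W_s)$ and $\RHom(Y_{i,s},N)=0$ for all $i$, then $N=0$.
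\end{enumerate}
Then $(Y_n,\dots,Y_1)$ is a full relative separable-exceptional collection, the $\Phi_i$ are fully faithful, and
\[
\D^b_H(\mc W)=\langle\operatorname{Im}\Phi_n,\dots,\operatorname{Im}\Phi_1\rangle
\]
is a semiorthogonal decomposition. It is $S$-linear, that is, its components are stable under tensoring with $f^*\D^b_H(S)$.
\end{proposition}

\begin{proof}
By base change, (1) and (2) show that the sequence is a relative separable-exceptional collection. The functor $\Phi_i$ has the right adjoint $\Psi_i=f_*\iHom(Y_i,-)$, and the projection formula gives
\[
\Psi_j\Phi_i(M)\cong M\otimes_{\mc A_i}f_*\iHom(Y_j,Y_i).
\]
Thus the unit $M\to\Psi_i\Phi_i(M)$ is invertible, and $\Psi_j\Phi_i=0$ for $j<i$. This proves full faithfulness and semiorthogonality. The $S$-linearity is clear from the formula for $\Phi_i$.

Given $N_0\in\D^b_H(\mc W)$, define $N_i$ inductively as the cone of the counit $\Phi_i\Psi_i(N_{i-1})\to N_{i-1}$. Then $\Psi_j(N_i)=0$ for $j\le i$. By base change and (3), $N_n$ vanishes on every geometric fiber, so $N_n=0$. Hence $N_0$ is an iterated extension of the objects $\Phi_i\Psi_i(N_{i-1})$.
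\end{proof}

\section{Exceptional collections from Schubert varieties}\label{sec:schubert}

From now on $G$ is a quasi-split semisimple group over $k$, $P\leqslant G$ is a parabolic subgroup and $X:=G/P$. Choose a maximal torus and a Borel subgroup $T\leqslant B\leqslant P$ defined over $k$, with $T$ split if $G$ is split. The roots of $B$ are declared \emph{positive}. The sum of the positive coroots is Galois invariant, so it is a cocharacter $\lambda\colon\Gm\to T$ defined over $k$. It pairs positively with every positive root. Some $n_0\in N_G(T)(k)$ conjugates $B$ to the opposite Borel subgroup \cite[21.2--21.3]{Bor91}, and then
\[
n_0\lambda(t)n_0^{-1}=\lambda(t)^{-1}.
\]

The group $\Gm$ always acts on $B$-varieties and $B$-equivariant objects through $\lambda$. The \emph{weights} of a complex of representations are the integers occurring as $\Gm$-weights of its cohomology. Taking the part of a given weight is exact, so a morphism is an isomorphism in weights $\ge0$ precisely when its cone has weights $<0$.

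\subsection{Recollection on Schubert varieties}

In this section and in the next two we work over $\kbar$.

\begin{definition}
Identify $\Omega:=W/W_P$ with the set of $T$-fixed points of $\bar X$. For $w\in\Omega$ the orbit $C_w:=Bw$ is an affine space, whose dimension $m$ is the length of the shortest element of the coset $w$. These orbits partition $\bar X$. The \emph{Schubert variety} $X_w$ is the closure of $C_w$, and we regard $\Oo_{X_w}$ as a $B$-equivariant sheaf on $\bar X$.

For a simple reflection $s$ let $P_s=B\cup BsB$ be the minimal parabolic subgroup, so that $P_s/B\cong\Pp^1$. A reduced expression $s_1\cdots s_m$ for the shortest element of the coset $w$ defines the $B$-equivariant \emph{Bott--Samelson morphism}
\[
f_w\colon Z_w:=P_{s_1}\times^B\dots\times^BP_{s_m}/B\to\bar X,\qquad[p_1,\dots,p_m]\mapsto p_1\cdots p_mP,
\]
whose image is $X_w$.
\end{definition}

\begin{theorem}[{\cite{And85,Ram85}, see \cite[Theorems~3.3.4 and~3.4.3]{BK05}}]\label{thm:BS}
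In any characteristic and for any such reduced expression, $\mathrm R^0f_{w*}\Oo_{Z_w}=\Oo_{X_w}$ and $\mathrm R^jf_{w*}\Oo_{Z_w}=0$ for $j>0$.
\end{theorem}

Since $Z_w$ is an iterated $\Pp^1$-bundle, this includes the equality $\RG(G/B,\Oo)=\kbar$. We also need the following well-known fact.

\begin{lemma}\label{lem:generate}
If $N\in\D^b(\bar X)$ and $\RHom(\Oo_{X_w},N)=0$ for all $w\in\Omega$, then $N=0$.
\end{lemma}

\begin{proof}
Suppose that $N\neq0$, and take $X_w$ of the smallest dimension among the Schubert varieties meeting $\Supp N$. The projective set $X_w\cap\Supp N$ lies in the affine cell $C_w$, so it is finite. Then $\iHom(\Oo_{X_w},N)$ has finite nonempty support, and hence nonzero hypercohomology.
\end{proof}

\subsection{Translates of Schubert varieties}

In this section we filter $\D^b(\bar X)$ using the Schubert varieties and show that the filtration is $G$-stable.

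\begin{definition}\label{def:filtration}
The points of $\Omega$ are defined over $k^\sep$. The group $\mathrm{Gal}(k^\sep/k)$ permutes them and preserves $\dim X_w$, because $T$ and $B$ are defined over $k$. Number its orbits $\Omega_1,\dots,\Omega_n$ so that the dimension is \emph{non-increasing}. Let $\mc S_i\subseteq\D^b(\bar X)$ be the thick subcategory generated by the $\Oo_{X_w}$ with $w\in\Omega_1\cup\dots\cup\Omega_i$, and let $\mc S_0:=0$.
\end{definition}

\begin{proposition}\label{prop:translate}
Every $g\in G(\kbar)$ preserves all the subcategories $\mc S_i$. For $w\in\Omega_i$ one has $g_*\Oo_{X_w}\cong\Oo_{X_w}$ in the Verdier quotient $\D^b(\bar X)/\mc S_{i-1}$.
\end{proposition}

\begin{proof}
We first prove the second claim for $g\in P_s(\kbar)$, with $s$ a simple reflection. It is obvious if $P_sX_w=X_w$. Otherwise $P_sX_w$, which is the image of the irreducible projective variety $P_s\times^BZ_w$, has dimension $\dim X_w+1$. It is the closure of $P_sC_w=C_w\cup C_{sw}$, so it equals $X_{sw}$. Thus $\Oo_{X_{sw}}\in\mc S_{i-1}$, and we may take $Z_{sw}=P_s\times^BZ_w$.

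Let $h\colon Z_{sw}\to P_s/B\cong\Pp^1$ be the projection. Its fiber over $gB$ is a copy of $Z_w$, on which $f_{sw}$ restricts to $g\circ f_w$. Apply $f_{sw*}h^*$ to the exact sequence $0\to\Oo(-1)\to\Oo\to\Oo_{\{gB\}}\to0$. By Theorem~\ref{thm:BS} we get a distinguished triangle
\begin{equation}\label{eq:pencil}
J\to\Oo_{X_{sw}}\to g_*\Oo_{X_w}\to J[1],\qquad J:=f_{sw*}h^*\Oo(-1).
\end{equation}
The object $J$ does not depend on $g$. Comparing with $g=1$ gives $g_*\Oo_{X_w}\cong J[1]\cong\Oo_{X_w}$ modulo $\mc S_{i-1}$, and also $g_*\Oo_{X_w}\in\mc S_i$.

It follows that each $P_s(\kbar)$ preserves each $\mc S_i$. These subgroups generate $G(\kbar)$, so the first claim holds. Therefore $G(\kbar)$ acts on the isomorphism classes of objects of $\D^b(\bar X)/\mc S_{i-1}$. The stabilizer of $\Oo_{X_w}$ contains every $P_s(\kbar)$, so it is the whole group.
\end{proof}

\subsection{Weights of Ext groups}

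In this section we bound the weights of $\RHom(\Oo_{X_v},\Oo_{X_w})$ by reducing to the projective line.

\begin{lemma}\label{lem:fiber}
Let $v,w\in\Omega$. The fiber $\Oo_{X_v}|_w$ has weights $\ge0$. Its weight zero part is $\kbar$, placed in degree $0$, if $w\in X_v$, and vanishes otherwise.
\end{lemma}

\begin{proof}
We may assume $w\in X_v$. Let $U^-$ be the unipotent radical of the opposite Borel subgroup and let $C^w:=U^-w$ be the opposite cell. Its coordinate ring $Q$ is a polynomial ring on generators of positive weight, with $w$ as the origin. The action morphism $a\colon B\times C^w\to\bar X$ is smooth, because $\Lie B+\Lie U^-=\Lie G$ surjects onto every tangent space of $\bar X$. So $a^*\Oo_{X_v}$ is concentrated in degree zero. By $B$-equivariance, it is the pullback along $B\times C^w\to C^w$ of the derived restriction of $\Oo_{X_v}$ to $C^w$. This restriction is therefore also concentrated in degree zero, and equals $Q/I$ for a proper homogeneous ideal $I$. The minimal graded free resolution of $Q/I$ starts with $Q$, and its other terms are generated in positive weights. Restricting it to the origin gives the claim.
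\end{proof}

\begin{lemma}\label{lem:line}
Let $\Gm$ act on $\Pp^1$ by $t\cdot z=t^dz$ with $d>0$, and let $M\in\D^b_{\Gm}(\Pp^1)$ be such that $M|_0$ and $M|_\infty$ have weights $\le0$. Then $\RG(\Pp^1,M)\to M|_0$ is an isomorphism in weights $\ge0$. In particular, $\RG(\Pp^1,M)$ has weights $\le0$.
\end{lemma}

\begin{proof}
We have to show that $V:=\RG(\Pp^1,M(-[0]))$ has weights $<0$. Let $\ell$ be the one-dimensional representation of weight $-d$. Both the cotangent line at $0$ and the tangent line at $\infty$ are isomorphic to $\ell$. Hence the natural morphisms
\[
M(-[0])\longrightarrow M([\infty]-[0])\longleftarrow M([\infty]-2[0])
\]
have cones $M|_\infty\otimes\ell$ and $M|_0\otimes\ell$, which have weights $<0$. A coordinate function gives an equivariant isomorphism $\Oo([\infty]-[0])\cong\Oo\otimes\ell$, so $\RG$ of the right-hand term is $V\otimes\ell$. Thus $V$ and $V\otimes\ell$ agree in weights $\ge0$. In other words, the weight components of $V$ satisfy $V_r\cong V_{r+d}$ for all $r\ge0$. Since $V$ has finite dimensional cohomology, $V_r=0$ for all $r\ge0$.
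\end{proof}

\begin{proposition}\label{prop:weights}
Let $v,w\in\Omega$. The complex $\RHom(\Oo_{X_v},\Oo_{X_w})$ has weights $\le0$. Its weight zero part is $\kbar$, placed in degree $0$, if $X_w\subseteq X_v$, and vanishes otherwise.
\end{proposition}

\begin{proof}
Put $M:=f_w^*\iHom(\Oo_{X_v},\Oo_{\bar X})$. By Theorem~\ref{thm:BS} and the projection formula, the complex in question is $\RG(Z_w,M)$. Dropping the last factor repeatedly gives a tower of equivariant $\Pp^1$-bundles
\[
Z_w=Z^m\to Z^{m-1}\to\dots\to Z^0=\Spec\kbar.
\]
The $\Gm$-fixed points of $Z^j$ are the points $[\epsilon_1,\dots,\epsilon_j]$ with $\epsilon_r\in\{1,s_r\}$. Indeed, let $\alpha_j$ be the simple root of $s_j$. In the fiber over $[\epsilon_1,\dots,\epsilon_{j-1}]$, the tangent line at the point $\epsilon_j=s_j$ has weight $\langle\epsilon_1\cdots\epsilon_{j-1}\alpha_j,\lambda\rangle\ne0$, so $\Gm$ acts nontrivially on this fiber. At $z_j:=[s_1,\dots,s_j]$ this weight is positive, since the expression is reduced.

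Let $M^j$ be the direct image of $M$ on $Z^j$. By Lemma~\ref{lem:fiber}, the fibers of $M^m=M$ at all fixed points have weights $\le0$. If $M^j$ has this property, then base change and Lemma~\ref{lem:line} show that $M^{j-1}$ has it too, and that $M^{j-1}|_{z_{j-1}}\to M^j|_{z_j}$ is an isomorphism in weights $\ge0$. Hence
\[
\RG(Z_w,M)=M^0\longrightarrow M|_{z_m}=(\Oo_{X_v}|_w)^*
\]
is an isomorphism in weights $\ge0$. It remains to apply Lemma~\ref{lem:fiber} once more.
\end{proof}

\subsection{Orthogonalization}

In this section we return to the field $k$ and construct the exceptional objects.

\begin{definition}\label{def:E}
The orbit $\Omega_i$ is a closed point of $X$. Its residue field $k_i$ is separable over $k$, and $\Omega_i$ is identified with the set of $k$-embeddings $k_i\to\kbar$. Thus
\begin{equation}\label{eq:degrees}
\sum_{i=1}^n[k_i:k]=[W:W_P],\qquad\text{and all $k_i$ equal $k$ if $G$ is split.}
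\end{equation}
Let $E_i\in\D^b_B(X,k_i)$ be the structure sheaf of the closure of the $B$-orbit of the tautological rational point of $X_{k_i}$. The idempotents of $k_i\otimes\kbar$ split $\bar E_i$ as $\bigoplus_{w\in\Omega_i}\Oo_{X_w}$. For any $F\in\D^b_B(X,k_i)$ they likewise give a splitting of $\bar F$ into summands indexed by $\Omega_i$.

If $v\in\Omega_l$ and $w\in\Omega_i$ with $l\ge i$, then $\dim X_v\le\dim X_w$, so $X_w\subseteq X_v$ only for $v=w$. Proposition~\ref{prop:weights} therefore gives
\begin{equation}\label{eq:gram}
\begin{gathered}
\text{$\RHom(E_l,E_i)$ has weights $\le0$ for all $l$ and $i$, and weights $<0$ for $l>i$;}\\
\text{the weight zero part of $\Ext^*(E_i,E_i)$ has dimension $[k_i:k]$.}
\end{gathered}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:F}
There are morphisms $E_i\to F_i$ in $\D^b_B(X,k_i)$, $1\le i\le n$, with the following properties.
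\begin{enumerate}
\item[\upshape(a)] The cone of $\bar E_i\to\bar F_i$ lies in $\mc S_{i-1}$, and $\bar F_i\in\mc S_{i-1}^\perp$.
\item[\upshape(b)] For $l\ge i$ the morphism $\RHom(E_l,E_i)\to\RHom(E_l,F_i)$ is an isomorphism in weights $\ge0$.
\item[\upshape(c)] The summands $\bar F_w$, $w\in\Omega_i$, of $\bar F_i$ satisfy $g_*\bar F_w\cong\bar F_w$ in $\D^b(\bar X)$ for all $g\in G(\kbar)$.
\item[\upshape(d)] The action morphism $k_i\to\RHom(F_i,F_i)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that (a) for an index $j$ implies $\bar F_j\in\mc S_j$ and
\begin{equation}\label{eq:replace}
\RHom(F_j,M)\xrightarrow{\ \simeq\ }\RHom(E_j,M)\qquad\text{whenever }\RHom(E_l,M)=0\text{ for all }l<j.
\end{equation}
Suppose that $F_1,\dots,F_{i-1}$ have been constructed and satisfy (a)--(d). Put $M_0:=E_i$. For $1\le j<i$ define $M_j\in\D^b_B(X,k_i)$ as the cone of the evaluation morphism,
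\[
V_j\otimes_{k_j}F_j\to M_{j-1}\to M_j,\qquad V_j:=\RHom(F_j,M_{j-1}),
\]
and put $F_i:=M_{i-1}$.

\smallskip
\emph{Properties} (a) \emph{and} (b). We show by induction on $j$ that
\begin{equation}\label{eq:claim}
\begin{gathered}
\RHom(E_l,M_j)=0\quad\text{for }l\le j,\\
\RHom(E_l,E_i)\to\RHom(E_l,M_j)\text{ is an isomorphism in weights $\ge0$}\quad\text{for }l>j.
\end{gathered}
\end{equation}
This is trivial for $j=0$. Assume it for $j-1$. Then $V_j\cong\RHom(E_j,M_{j-1})$ by \eqref{eq:replace}, so $V_j$ has weights $\le0$ by \eqref{eq:gram}. Consider the distinguished triangle
\[
V_j\otimes_{k_j}\RHom(E_l,F_j)\to\RHom(E_l,M_{j-1})\to\RHom(E_l,M_j).
\]
For $l<j$ its first two terms vanish. For $l=j$, \eqref{eq:replace} identifies the first arrow with the composition morphism $V_j\otimes_{k_j}\RHom(F_j,F_j)\to V_j$, which is invertible by (d) for $F_j$. For $l>j$ the complex $\RHom(E_l,F_j)$ has weights $<0$, by (b) for $F_j$ and \eqref{eq:gram}, so the first term has weights $<0$. This proves \eqref{eq:claim}.

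Taking $j=i-1$ gives (b) and the second half of (a). The first half holds because, forgetting the additional structures, $V_j\otimes_{k_j}F_j$ is a finite direct sum of shifts of $F_j$.

\smallskip
\emph{Property} (c). By (a), we have $\bar F_w\in\mc S_{i-1}^\perp$, and $\bar F_w\cong\Oo_{X_w}$ in $\D^b(\bar X)/\mc S_{i-1}$. By Proposition~\ref{prop:translate}, both statements hold for $g_*\bar F_w$ as well. The quotient functor is fully faithful on $\mc S_{i-1}^\perp$, so $g_*\bar F_w\cong\bar F_w$.

\smallskip
\emph{Property} (d). Let $R:=\Ext^*(F_i,F_i)$, graded by weight. We have $R\cong\Ext^*(E_i,F_i)$ by \eqref{eq:replace}. By (b) and \eqref{eq:gram}, $R$ has weights $\le0$ and its weight zero part $R_0$ has dimension $[k_i:k]$. Hence the ring homomorphism $k_i\to R_0$ is bijective, and we have to show that $R=R_0$.

Put $F':=(n_0)_*F_i$. The automorphism $n_0$ of $X$ intertwines the action of $t\in\Gm$ with that of $t^{-1}$. So $F'$ is $\Gm$-equivariant by transport of structure, and $R':=\Ext^*(F',F')$ is $R$ with its weights reversed. In particular, $R'$ has weights $\ge0$. Consider the composition map of non-equivariant morphisms
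\[
\Hom(F',F_i)\otimes\Hom(F_i,F')\to R,
\]
which respects weights. By (c) we have $\bar F'\cong\bar F_i$, so its image contains $1$ after extension of scalars to $\kbar$, and hence already over $k$. Taking weight zero components, we find homogeneous morphisms $\phi\colon F_i\to F'$ and $\psi\colon F'\to F_i$ of opposite weights with $\psi\phi\ne0$. As $R_0$ is a field, $\psi\phi$ is invertible. Therefore
\[
R\to R',\qquad r\mapsto\phi\,r\,\psi,
\]
is injective, and it preserves weights. So $R$ has weights $\ge0$, and $R=R_0$.
\end{proof}

\begin{corollary}\label{cor:geometric}
Let $v\in\Omega_j$ and $w\in\Omega_i$ with $j\le i$. Then $\RHom(\bar F_v,\bar F_w)$ is $\kbar$ for $v=w$ and zero for $v\ne w$. If $N\in\D^b(\bar X)$ and $\RHom(\bar F_w,N)=0$ for all $w\in\Omega$, then $N=0$.
\end{corollary}

\begin{proof}
The case $j<i$ follows from (a). The case $j=i$ follows from (d), which says that the identity morphisms of the summands $\bar F_w$ form a basis of $\Ext^*(\bar F_i,\bar F_i)$. By (a) and induction, $\bar F_1,\dots,\bar F_i$ generate $\mc S_i$ as a thick subcategory, so the last claim follows from Lemma~\ref{lem:generate}.
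\end{proof}

\begin{example}
For $X=\Pp^r$ the object $E_i$ is the structure sheaf of a linear subspace of codimension $i-1$. Its Koszul resolution shows that $F_i\cong\Oo(1-i)[i-1]$, so we obtain Beilinson's collection. For $r=1$ the sheaf $E_2$ is the skyscraper at the $B$-fixed point. It has a self-extension of weight $-2$, which disappears on passing to $F_2\cong\Oo(-1)[1]$.
\end{example}

\section{Decompositions for representation categories and for families}\label{sec:decomp}

\subsection{From $B$-equivariant to $G$-equivariant objects}

In this section we put a $G$-equivariant structure on a multiple of each $F_i$. For a simply connected complex group, equivariant structures on exceptional objects exist by \cite[Lemma~2.2]{Pol11}. Since $F_i$ is already $B$-equivariant, we can use a direct image along $G/B$ instead. Cancelling the central character by a representation of the simply connected cover follows \cite{Tits71,Pan94,Ela09} and \cite[\S~3.5]{AS26}.

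\begin{proposition}\label{prop:Y}
For each $i$ there exist a nonzero finite dimensional $k_i$-vector space $U_i$, an action of $G$ on $A_i:=\End_{k_i}U_i$ by $k_i$-algebra automorphisms, and an object $Y_i\in\D^b_G(X,A_i)$ whose image in $\D^b(X,A_i)$ is isomorphic to $U_i\otimes_{k_i}F_i$. For $G$ simply connected one may take $A_i=k_i$ with the trivial action.
\end{proposition}

\begin{proof}
We extend scalars to $K:=k_i$ and omit this from the notation. Thus $F_i$ is viewed as a $B$-equivariant complex $F$ on the $K$-variety $X$, and its base change along a fixed embedding $w\colon K\to\kbar$ is $\bar F_w$.

Let $p$ and $q$ be the projections of $G/B\times X$ to $G/B$ and to $X$. Restriction to the fiber of $p$ over the base point is an equivalence $\Coh_G(G/B\times X)\cong\Coh_B(X)$. Let $\mc F\in\D^b_G(G/B\times X)$ correspond to $F$. Its restriction to the geometric fiber over $gB$ is $g_*\bar F_w$, which is isomorphic to $\bar F_w$ by Theorem~\ref{thm:F}(c). Forget equivariance for a moment and put
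\[
\mc L:=p_*\iHom(q^*F,\mc F)\in\D^b(G/B).
\]
By base change and Corollary~\ref{cor:geometric}, every geometric fiber of $\mc L$ is one-dimensional and lies in degree zero, so $\mc L$ is a line bundle. The evaluation morphism is invertible on every geometric fiber of $p$, so it is an isomorphism
\begin{equation}\label{eq:seesaw}
p^*\mc L\otimes q^*F\xrightarrow{\ \simeq\ }\mc F.
\end{equation}

Let $\tilde G\to G$ be the simply connected cover, $\mu$ its scheme-theoretic kernel and $\tilde B$ the preimage of $B$. Over $K^\sep$ the map $\chi\mapsto\tilde G\times^{\tilde B}\chi$ is a Galois equivariant bijection from the characters of $\tilde B$ to the Picard group of $G/B$ \cite[Chapter~18]{Mi17}. Hence the character $\chi$ corresponding to $\mc L$ is defined over $K$, and $\mc L\cong\tilde G\times^{\tilde B}\chi$ over $K$ by Hilbert's Theorem~90. This makes $\mc L$ a $\tilde G$-equivariant line bundle on which $\mu$ acts through $\chi$.

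Choose a nonzero $K$-representation $U$ of $\tilde G$ on which $\mu$ acts through $\chi$. For instance, take $U=H^0(G/B,\mc L\otimes\omega^{-r})$ with $r\gg0$, where $\omega^{-1}$ is the anticanonical bundle of $G/B$, which is ample and $G$-equivariant. If $G$ is simply connected, take $U=K$ instead. Then $\mu$ acts trivially on $A:=\End_KU$ and on $U\otimes\mc L^{-1}$. So $A$ is a $G$-algebra, and $U\otimes\mc L^{-1}$ is a $G$-equivariant bundle of left $A$-modules. Put
\[
Y_i:=q_*\bigl(p^*(U\otimes\mc L^{-1})\otimes\mc F\bigr)\in\D^b_G(X,A).
\]
By \eqref{eq:seesaw}, its underlying object is $U\otimes\RG(G/B,\Oo)\otimes F=U\otimes F$.
\end{proof}

\begin{corollary}\label{cor:Y}
The algebras $\bar A_i$ and the objects $\bar Y_i$ on $\bar X$ satisfy conditions {\upshape(1)--(3)} of Proposition~\ref{prop:criterion}.
\end{corollary}

\begin{proof}
With $d_i:=\dim_{k_i}U_i$ we have $\bar Y_i\cong\bigoplus_{w\in\Omega_i}\bar F_w^{\oplus d_i}$, and $\bar A_i\cong\prod_{w\in\Omega_i}\mathrm M_{d_i}(\kbar)$ acts on it in the standard way. So the claim follows from Corollary~\ref{cor:geometric}.
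\end{proof}

\subsection{SODs for $\rep P$ and for twisted flag varieties}

In this section we deduce the results stated in the introduction, keeping $A_i$ and $Y_i$ as in Proposition~\ref{prop:Y}.

Taking the fiber at the base point identifies $\D^b_G(X,A_i)$ with $\D^b(\lrep{A_i}P)$. Under this identification, pullback and direct image for $X\to\Spec k$ become restriction and derived induction. A \emph{$G$-relative} separable-exceptional collection in $\D^b(\rep P)$ is a collection as in Definition~\ref{def:collection} for this $G$-equivariant morphism.

\begin{theorem}\label{thm:rep}
The sequence $(Y_n,\dots,Y_1)$ is a full $G$-relative separable-exceptional collection. The functors $M\mapsto M\otimes_{A_i}Y_i$ are fully faithful and give a semiorthogonal decomposition
\[
\D^b(\rep P)=\bigl\langle\D^b(\lrep{A_n^\op}G),\dots,\D^b(\lrep{A_1^\op}G)\bigr\rangle .
\]
Since $A_i^\op$ is a matrix algebra over $k_i$, Theorem~\ref{thm:rep_intr} holds.
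\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:criterion} to $H=G$ and $X\to\Spec k$, using Corollary~\ref{cor:Y}.
\end{proof}

\begin{definition}
Let $\mc E\to S$ be a right $G$-torsor over a smooth variety. The morphism $\mc E\times X\to\mc E/P$, $(e,gP)\mapsto egP$, is a $G$-torsor for the diagonal action. As in \cite{Pan94} and \cite[\S~2.3]{AS26}, pulling back to $\mc E$ or to $\mc E\times X$ and descending gives exact monoidal functors
\[
\rep G\to\Coh(S),\qquad\Coh_G(X)\to\Coh(\mc E/P),
\]
compatible with the pullbacks to $X$ and to $\mc E/P$. We denote both by $M\mapsto M^{\mc E}$. They produce sheaves of algebras $A_i^{\mc E}$ on $S$ and objects $Y_i^{\mc E}\in\D^b(\mc E/P,A_i^{\mc E})$.
\end{definition}

\begin{theorem}\label{thm:twisted}
The $\mc A_i:=(A_i^{\mc E})^\op$ are sheaves of separable algebras. The sequence $(Y_n^{\mc E},\dots,Y_1^{\mc E})$ is a full relative separable-exceptional collection for $\mc E/P\to S$, and it gives an $S$-linear semiorthogonal decomposition
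\[
\D^b(\mc E/P)=\bigl\langle\D^b(S,\mc A_n),\dots,\D^b(S,\mc A_1)\bigr\rangle.
\]
After reversing the numbering, this decomposition has all the properties stated in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
The torsor is \'etale locally trivial. Hence $\mc E/P\to S$ is smooth and proper, and $A_i^{\mc E}$ is \'etale locally isomorphic to $A_i\otimes\Oo_S$. So $\mc A_i$ is separable, and it is Azumaya when $k_i=k$. For $s\in S(\kbar)$, a choice of a $\kbar$-point of $\mc E$ over $s$ identifies the fiber of $\mc E/P$ with $\bar X$, the algebras $A_i^{\mc E}|_s$ with $\bar A_i$, and the restrictions of the $Y_i^{\mc E}$ with the $\bar Y_i$. By Corollary~\ref{cor:Y}, Proposition~\ref{prop:criterion} applies with $H$ trivial and gives the decomposition.

If $G$ is simply connected, take $A_i=k_i$ with the trivial action. Then $\mc A_i=k_i\otimes\Oo_S$ and $\D^b(S,\mc A_i)=\D^b(S_{k_i})$. Assertions (1)--(3) of Theorem~\ref{thm:main} now follow from \eqref{eq:degrees}.
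\end{proof}

\begin{corollary}\label{cor:field}
Let $X'$ be a twisted flag variety over $k$, that is, a projective variety with an action of a connected reductive group $G'$ which over $k^\sep$ becomes the quotient of $G'$ by a parabolic subgroup. Then $\D^b(X')$ has a semiorthogonal decomposition into derived categories of separable $k$-algebras.
\end{corollary}

\begin{proof}
The center acts trivially, so we may assume that $G'$ is adjoint. Then $G'$ is the twist of a quasi-split adjoint group $G$ by a $G$-torsor $\mc E\to\Spec k$ \cite[Corollary~23.53]{Mi17}. Accordingly, $X'$ is the twist by $\mc E$ of a twisted flag variety $X$ of $G$. The group $B$ has exactly one fixed point in $X(k^\sep)$, and this point is therefore rational. So $X\cong G/P$ and $X'\cong\mc E/P$, and Theorem~\ref{thm:twisted} applies.
\end{proof}

\begin{remark}
Although the proofs do not require it, the algebras can be made explicit. In the proof of Proposition~\ref{prop:Y} one has
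\[
\chi=\sum_{s\,:\,P_sX_w\ne X_w}\varpi_s,
\]
where $\varpi_s$ is the fundamental weight attached to the simple reflection $s$. To see this, work over $\kbar$ and let $\mc G\in\D^b_G(G/B\times X)$ correspond to $\Oo_{X_w}$. On each fiber of $p$ the cone of $\mc G\to\mc F$ lies in $\mc S_{i-1}$, so
\[
\mc L^{-1}\cong p_*\iHom(\mc F,q^*\bar F_w)\cong p_*\iHom(\mc G,q^*\bar F_w).
\]
If $P_sX_w=X_w$, then $\mc G$ is a constant family over the line $P_s/B$, and $\mc L$ has degree $0$ on this line. Otherwise the Koszul resolution of the graph of $h$ presents $\mc G$ over $P_s/B$ as the cone of a morphism $\Oo(-1)\boxtimes J\to\Oo\boxtimes\Oo_{X_{sw}}$, in the notation of \eqref{eq:pencil}. Since $\RHom(\Oo_{X_{sw}},\bar F_w)=0$, the degree of $\mc L$ is then $-1$. These degrees give the formula.

Thus $U_i$ may be taken to be the Weyl module of highest weight $\chi$ over $k_i$. For $S=\Spec k$ the algebra $A_i^{\mc E}$ is then Brauer equivalent to the Tits algebra of $\chi$ over $k_i$ \cite{Tits71}.
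\end{remark}

\begin{thebibliography}{SvdK24}

\bibitem[AS26]{AS26}
A.~Ananyevskiy, A.~Samokhin,
\emph{Semiorthogonal decompositions for families of twisted flag varieties},
arXiv:2609.05203

\bibitem[And85]{And85}
H.~H.~Andersen,
\emph{Schubert varieties and Demazure's character formula},
Invent. Math. 79 (1985), 611--618

\bibitem[Bei79]{Bei79}
A.~A.~Beilinson,
\emph{Coherent sheaves on $\mathbb P^n$ and problems of linear algebra},
Funct. Anal. Appl. 12 (1979), 214--216

\bibitem[Ber09]{Ber09}
M.~Bernardara,
\emph{A semiorthogonal decomposition for Brauer--Severi schemes},
Math. Nachr. 282:10 (2009), 1406--1413

\bibitem[Bon89]{Bon89}
A.~I.~Bondal,
\emph{Representations of associative algebras and coherent sheaves},
Izv. Akad. Nauk SSSR Ser. Mat. 53:1 (1989), 25--44

\bibitem[Bor91]{Bor91}
A.~Borel,
\emph{Linear algebraic groups},
2nd edition, Graduate Texts in Mathematics 126, Springer, 1991

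\bibitem[BK05]{BK05}
M.~Brion, S.~Kumar,
\emph{Frobenius splitting methods in geometry and representation theory},
Progress in Mathematics 231, Birkh\"auser, 2005

\bibitem[Dem74]{Dem74}
M.~Demazure,
\emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees},
Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 53--88

\bibitem[Ebe26]{Ebe26}
J.~N.~Eberhardt,
\emph{Coherent Soergel theory},
arXiv:2612.27587

\bibitem[Ela09]{Ela09}
A.~D.~Elagin,
\emph{Semiorthogonal decompositions of derived categories of equivariant coherent sheaves},
Izv. Math. 73:5 (2009), 893--920

\bibitem[Fon24]{Fon24}
A.~V.~Fonarev,
\emph{Derived categories of Grassmannians: a survey},
Russian Math. Surveys 79:5 (2024), 807--845

\bibitem[HL15]{HL15}
D.~Halpern-Leistner,
\emph{The derived category of a GIT quotient},
J. Amer. Math. Soc. 28 (2015), 871--912

\bibitem[Kap88]{Kap88}
M.~M.~Kapranov,
\emph{On the derived categories of coherent sheaves on some homogeneous spaces},
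Invent. Math. 92:3 (1988), 479--508

\bibitem[KL79]{KL79}
D.~Kazhdan, G.~Lusztig,
\emph{Representations of Coxeter groups and Hecke algebras},
Invent. Math. 53 (1979), 165--184

\bibitem[Kuz06]{Kuz06}
A.~Kuznetsov,
\emph{Hyperplane sections and derived categories},
Izv. Ross. Akad. Nauk Ser. Mat. 70:3 (2006), 23--128

\bibitem[Kuz08]{Kuz08}
A.~Kuznetsov,
\emph{Derived categories of quadric fibrations and intersections of quadrics},
Adv. Math. 218:5 (2008), 1340--1369

\bibitem[MR16]{MR16}
C.~Mautner, S.~Riche,
\emph{On the exotic $t$-structure in positive characteristic},
Int. Math. Res. Not. 2016:18 (2016), 5727--5774

\bibitem[Mil17]{Mi17}
J.~S.~Milne,
\emph{Algebraic groups},
Cambridge Studies in Advanced Mathematics 170, Cambridge University Press, 2017

\bibitem[Orl93]{Orl93}
D.~O.~Orlov,
\emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves},
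Russian Acad. Sci. Izv. Math. 41:1 (1993), 133--141

\bibitem[Pan94]{Pan94}
I.~Panin,
\emph{On the algebraic $K$-theory of twisted flag varieties},
K-Theory 8 (1994), 541--585

\bibitem[Pol11]{Pol11}
A.~Polishchuk,
\emph{$K$-theoretic exceptional collections at roots of unity},
J. K-Theory 7 (2011), 169--201, arXiv:0809.1194

\bibitem[Ram85]{Ram85}
A.~Ramanathan,
\emph{Schubert varieties are arithmetically Cohen--Macaulay},
Invent. Math. 80 (1985), 283--294

\bibitem[Sam07]{Sam07}
A.~Samokhin,
\emph{Some remarks on the derived categories of coherent sheaves on homogeneous spaces},
J. London Math. Soc. 76:1 (2007), 122--134

\bibitem[SvdK24]{SvdK24}
A.~Samokhin, W.~van~der~Kallen,
\emph{Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbb Z$},
arXiv:2407.13653

\bibitem[Tel00]{Tel00}
C.~Teleman,
\emph{The quantization conjecture revisited},
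Ann. of Math. (2) 152 (2000), 1--43

\bibitem[Tit71]{Tits71}
J.~Tits,
\emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque},
J. Reine Angew. Math. 247 (1971), 196--220

\end{thebibliography}

\end{document}
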